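# Exact duality of moduli and optimal constants in spaces with a Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohvansuu proved that, in a toroidal doubling space with a 1-Poincaré inequality, the degree one capacity and the modulus of level sets are dual up to a constant depending on the data of the space. We prove an exact duality, with constant 1, for every nontrivial homotopy class of circle-valued maps on every compact doubling space with a 1-Poincaré inequality. It uses a canonical surface measure comparable to codimension one Hausdorff measure. For the Hausdorff measures of an Ahlfors $Q$-regular space, we show that the duality product lies between $1$ and $Q^Q/(Q-1)^{Q-1}$, whatever the regularity and Poincaré constants are. Both bounds are optimal for every real $Q>1$. The identity and the bounds also hold for condensers.

## 1. Introduction

Throughout, $1<p<\infty$ and $q=p/(p-1)$. The circle $\mathbb T=\mathbb R/\mathbb Z$ carries its length metric, and $[\,\cdot\,]:\mathbb R\to\mathbb T$ is the quotient map. We write $u_B$ for the mean of $u$ over $B$, and $\operatorname{Lip}u$ for the pointwise Lipschitz constant.

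A *PI space* is a complete metric space $X$ with a Borel regular measure $\mu$ such that
$$0<\mu(2B)\le C_\mu\,\mu(B)<\infty,\qquad \int_B|u-u_B|\,d\mu\le C_P\,r\int_{\Lambda B}g\,d\mu$$
for all open balls $B$ of radius $r$, all locally integrable $u$ and all upper gradients $g$ of $u$.

The Hausdorff measure $\mathcal H^s$ is defined by the sums $\sum_i(\operatorname{diam}A_i)^s$, with no normalizing factor. The codimension one spherical measure $\mathcal H$ is defined by the sums $\sum_i\mu(B_i)/r_i$ over covers by balls of small radii $r_i$. For a Borel measure $\sigma$ and a family $\Sigma$ of Borel sets, put
$$\operatorname{mod}_q(\Sigma;\sigma)=\inf\Big\{\int_X\rho^q\,d\mu:\ \rho:X\to[0,\infty]\text{ Borel},\ \int_S\rho\,d\sigma\ge1\text{ for all }S\in\Sigma\Big\}.$$

Let $X$ be compact. Two continuous maps $X\to\mathbb T$ are homotopic exactly when they differ by $[f]$ for some continuous $f:X\to\mathbb R$. For a homotopy class $\alpha$, put
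$$\operatorname{cap}_p\alpha=\inf\Big\{\int_X(\operatorname{Lip}\phi)^p\,d\mu:\ \phi\in\alpha\text{ Lipschitz}\Big\},\qquad \Sigma_\alpha=\{\phi^{-1}(0):\phi\in\alpha\}.$$
We study the *duality product*
$$P(\sigma)=(\operatorname{cap}_p\alpha)^{1/p}\,\operatorname{mod}_q(\Sigma_\alpha;\sigma)^{1/q}.$$

### Previous results

Gehring [Ge] and Ziemer [Zi] proved exact duality for Euclidean condensers. Freedman and He [FH] proved it for Riemannian solid tori. They also showed that it fails if the capacity is replaced by the modulus of degree one loops. Kangasniemi and Prywes [KP] obtained an exact duality on Lipschitz Riemannian manifolds, for a modulus defined by differential forms.

In metric spaces, Lohvansuu [Lo] proved $C^{-1}\le P(\mathcal H)\le C$, with $C=C(C_\mu,C_P,\Lambda)$, when the capacity is nonzero. There $X$ is a compact, semilocally simply connected PI space with $\pi_1(X)=\mathbb Z$, and $\alpha$ is the class of degree one maps. Comparable bounds for $P(\mathcal H^{Q-1})$ follow in the Ahlfors $Q$-regular case.

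For condensers, such bounds are due to Lohvansuu and Rajala [LR] and, with perimeter measures, to Jones and Lahti [JL]. Eriksson-Bique and Poggi-Corradini [EP] found the sharp *lower* bound for condensers in compact spaces of finite Hausdorff measure. It equals $1$ in our normalization. To my knowledge, all previous *upper* bounds for general PI spaces depend on the Poincaré constants.

### New results

Let $A^r=\{x:\operatorname{dist}(x,A)<r\}$. Define the *Minkowski measure* $\mathcal M=\sup_{\delta>0}\mathcal M_\delta$ by
$$\mathcal M_\delta(A)=\inf\Big\{\sum_i\frac{\mu(A_i^{r_i})}{2r_i}:\ A\subset\bigcup_{i=1}^\infty A_i,\ 0<r_i\le\delta\Big\}.$$
This is a Borel measure determined by the metric and $\mu$, and it is comparable to $\mathcal H$ (Lemma 2.1).

**Theorem 1.** *Let $X$ be a compact PI space and let $\alpha$ be any nontrivial homotopy class of maps $X\to\mathbb T$. Then $0<\operatorname{cap}_p\alpha<\infty$, and the following hold.*

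**(a)** $P(\mathcal M)=1$.

**(b)** *If $\mu=\mathcal H^Q$ is Ahlfors $Q$-regular, with $Q>1$, then*
$$1\le P(\mathcal H^{Q-1})\le\kappa_Q:=\frac{Q^Q}{(Q-1)^{Q-1}}.$$

**(c)** *Suppose that $\lambda>1$, $r_1>0$, and $\mu(\lambda B)\le D\mu(B)$ for all balls of radius at most $r_1$. Then*
$$\frac12\le P(\mathcal H)\le\frac{D-1}{2(\lambda-1)}.$$
*In particular, $P(\mathcal H)\le (C_\mu-1)/2$ always. If one can take $D=\lambda^n$ for every $\lambda>1$, then $P(\mathcal H)\le n/2$.*

**Theorem 2.** *For every $Q>1$ and every $p$, the minimum of $P(\mathcal H^{Q-1})$ over the spaces and classes in Theorem 1(b) is $1$, and the supremum is $\kappa_Q$. For integers $n\ge2$, the bounds $1/2$ and $n/2$ in Theorem 1(c) are both attained on solid tori $\mathbb T\times[0,1]^{n-1}$.*

The examples for (b) are Laakso-type spaces. We do not claim that $\kappa_Q$ is optimal among solid tori.

The capacity is itself a modulus of loops, provided that loops are weighted by their winding numbers. Thus Theorem 1(a) is a duality between two moduli. Let $\alpha(\gamma)$ denote the winding number of $\phi\circ\gamma$, where $\phi\in\alpha$.

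**Theorem 3.** *In Theorem 1, $\operatorname{cap}_p\alpha$ is the infimum of $\int\rho^p\,d\mu$ over Borel functions $\rho\ge0$ satisfying $\int_\gamma\rho\,ds\ge\alpha(\gamma)$ for all rectifiable loops $\gamma$.*

The method also sharpens the main theorem of [LR].

**Theorem 4.** *Let $G$ be a bounded domain in a PI space, and let $E,F\subset G$ be disjoint nondegenerate continua. Let $\Gamma$ be the family of curves joining $E$ and $F$ in $G$. Let $\Sigma$ be the family of relatively closed sets $S\subset G$ such that $E$ and $F$ lie in different components of $G\setminus S$. If $\operatorname{mod}_p\Gamma>0$, then (a), (b) and (c) hold for*
$$P(\sigma)=(\operatorname{mod}_p\Gamma)^{1/p}\operatorname{mod}_q(\Sigma;\sigma)^{1/q}.$$
*If $\operatorname{mod}_p\Gamma=0$, the corresponding surface moduli are infinite.*

**Remarks.**

1. Theorem 1 contains the main results of [Lo]. In that setting the degree one maps form a single nontrivial class. Discarding surfaces of infinite measure, as [Lo] does, does not change the modulus, because every positive constant is admissible for them.

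2. The product $P(\mathcal H^{Q-1})$ is monotone and homogeneous of degree one in $\mu$. A general Ahlfors regular measure satisfies $c_1\mathcal H^Q\le\mu\le c_2\mathcal H^Q$, so (b) gives $c_1\le P(\mathcal H^{Q-1})\le c_2\kappa_Q$.

3. Perimeter cannot replace $\mathcal M$ in (a). Following an example in [HKLL], give $\mathbb T$ the weight $w=1+\mathbf 1_A$, where $A$ is closed, nowhere dense and of positive length. Each endpoint of an arc then has perimeter $1$. The resulting product is $(\int w/\int w^{1-q})^{1/q}>1$.

**Method.** The lower bounds follow from Eilenberg-type inequalities, as in [LR, EP]. For the upper bounds we follow [Lo] in testing a variational inequality with maps that are constant away from a given surface. The new step is the construction of these maps. Near most of the surface we use cutoffs built from an almost optimal covering. The maximal function estimate of [LR, Lo] is used only on a remainder whose contribution tends to zero. This is why the Poincaré constants disappear. For other uses of Minkowski content in this area, see [ADG, CC].

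We use the Vitali covering theorem, the Lebesgue differentiation theorem and the maximal theorem for doubling measures without comment. PI spaces are proper and quasiconvex. See [HKST] for these facts.

## 2. Preliminaries

**Lemma 2.1.** *Borel sets are $\mathcal M$-measurable, and $(2C_\mu)^{-1}\mathcal H\le\mathcal M\le\frac12C_\mu\mathcal H$.*

*Proof.* Suppose that $\operatorname{dist}(A,A')>2\delta$ and $r_i\le\delta$. Then $(A_i\cap A)^{r_i}$ and $(A_i\cap A')^{r_i}$ are disjoint subsets of $A_i^{r_i}$. Hence $\mathcal M$ is a metric outer measure. The upper bound follows from $B(x,r)^r\subset B(x,2r)$.

Let $\{x_k\}$ be a maximal $r$-separated subset of a set $A$. The balls $B(x_k,r/2)$ are disjoint and lie in $A^r$. Therefore
$$A\subset\bigcup_kB(x_k,r),\qquad A^r\subset\bigcup_kB(x_k,2r),\qquad\sum_k\mu(B(x_k,r))\le C_\mu\,\mu(A^r).\tag{1}$$
Applying (1) to each member of a cover gives the lower bound. ∎

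**Lemma 2.2.** *If $\mu=\mathcal H^Q$ is Ahlfors $Q$-regular and $Q>1$, then every family $\Sigma$ of Borel sets satisfies*
$$\operatorname{mod}_q(\Sigma;\mathcal H^{Q-1})^{1/q}\le\kappa_Q\operatorname{mod}_q(\Sigma;\mathcal M)^{1/q}.$$

*Proof.* For $t>1$, let $X_{t,k}$ be the set of points $x$ such that $\mu(V)\le t(\operatorname{diam}V)^Q$ for every open $V\ni x$ of diameter less than $1/k$. This set is closed.

The union $\bigcup_kX_{t,k}$ has full measure. This is the classical upper density theorem, whose proof we recall. Let $N$ be a bounded Borel subset of the complement, and let $O\supset N$ be bounded and open. The closed sets $V\subset O$ with $\operatorname{diam}V<\delta$ and $\mu(V)>t(\operatorname{diam}V)^Q$ cover $N$ finely. By [Fe, 2.8.6] there are disjoint such sets $V_i$ with
$$N\subset\bigcup_{i\le n}V_i\cup\bigcup_{i>n}\widehat V_i\quad\text{for every }n,\qquad \operatorname{diam}\widehat V_i\le5\operatorname{diam}V_i .$$
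Since $\sum_i(\operatorname{diam}V_i)^Q\le\mu(O)/t<\infty$, we get $\mathcal H^Q_{5\delta}(N)\le\mu(O)/t$. Thus $\mu(N)\le\mu(N)/t$, and $\mu(N)=0$.

Now let $A\subset X_{t,k}$ be covered by nonempty sets $A_i\subset A$ with $\operatorname{diam}A_i\le d_i$, where the numbers $d_i>0$ are sufficiently small. Put $2r_i=d_i/(Q-1)$. Then
$$\frac{\mu(A_i^{r_i})}{2r_i}\le\frac{t\,(d_i+2r_i)^Q}{2r_i}=t\,\kappa_Q\,d_i^{Q-1}.$$
Hence $\mathcal M(A)\le t\kappa_Q\mathcal H^{Q-1}(A)$. It follows that $\mathcal M\le\kappa_Q\mathcal H^{Q-1}$ on Borel subsets of the full measure set $X_0=\bigcap_n\bigcup_kX_{1+1/n,k}$. By upper regularity, $X_{t,k}=X$ for some $t$ and $k$. So we also have $\mathcal M\ll\mathcal H^{Q-1}$ on all of $X$.

Consequently, if $\rho$ is admissible for $(\Sigma;\mathcal M)$, then $\kappa_Q\rho+\infty\cdot\mathbf 1_{X\setminus X_0}$ is admissible for $(\Sigma;\mathcal H^{Q-1})$. ∎

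**Lemma 2.3.** *If $X$ is a compact PI space and $\alpha$ is nontrivial, then $0<\operatorname{cap}_p\alpha<\infty$.*

*Proof.* Given $\phi\in\alpha$, choose a Lipschitz function $\Phi:X\to\mathbb C$ with $|\Phi-e^{2\pi i\phi}|<1/2$. Then $\phi_0=(\arg\Phi)/2\pi$ is a Lipschitz member of $\alpha$, so the capacity is finite.

Cover $X$ by finitely many balls $B_i$ such that $\phi_0$ has a Lipschitz lift $u_i$ on $2\Lambda B_i$ with oscillation less than $1/4$. On each nonempty $B_i\cap B_j$, the difference $u_i-u_j$ is a constant integer $n_{ij}$.

Suppose that Lipschitz maps $\phi_k=\phi_0+[f_k]$ in $\alpha$ satisfy $\|\operatorname{Lip}\phi_k\|_p\to0$. The Poincaré inequality gives constants $c_{ik}$ with $u_i+f_k-c_{ik}\to0$ in $L^1(B_i)$. Thus $c_{ik}-c_{jk}\to n_{ij}$ whenever $B_i\cap B_j\ne\emptyset$.

A linear map between finite dimensional spaces has closed range. So $n_{ij}=c_i-c_j$ for some real numbers $c_i$. The functions $u_i-c_i$ on $B_i$ then define a continuous function $u$ on $X$, and $\phi_0-[u]$ is locally constant. Hence $\alpha$ is trivial, a contradiction. ∎

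## 3. The lower bounds

**Lemma 3.1.** *Let $G$ be a bounded open subset of a PI space, and let $\phi$ be a locally Lipschitz map from $G$ to $\mathbb R$ or $\mathbb T$. For every Borel function $\rho\ge0$,*
$$\int^*\Big(\int_{\phi^{-1}(t)}\rho\,d\sigma\Big)dt\le c_\sigma\int_G\rho\operatorname{Lip}\phi\,d\mu .$$
*Here $c_{\mathcal H}=2$, $c_{\mathcal M}=1$ and, when $\mu=\mathcal H^Q$ with $Q>1$, $c_{\mathcal H^{Q-1}}=1$.*

*Proof.* The upper integral is countably subadditive, and $\rho$ is a countable sum of nonnegative multiples of Borel indicators. So we may assume that $\rho$ is the indicator of a Borel set.

Given $\varepsilon>0$, partition this set into countably many Borel sets $A$ of the following kind. There are $L,r_0>0$ such that, for all $x\in A$,
$$L\le\operatorname{Lip}\phi(x)+\varepsilon,\qquad B(x,r_0)\subset G,\qquad|\phi(y)-\phi(x)|\le L\,d(x,y)\ \text{ for }y\in B(x,r_0).$$
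With $A_t=A\cap\phi^{-1}(t)$, it suffices to prove $\int^*\sigma(A_t)\,dt\le c_\sigma L\mu(A)$. In each case we bound $\sigma_\delta(A_t)$, for small $\delta$, by a measurable function of $t$. We then let $\delta\to0$ and use Fatou's lemma.

*The case $\sigma=\mathcal H$.* Cover $A$ by balls $B_i$ centered in $A$, with radii $r_i\le\delta$ and $\sum_i\mu(B_i)\le\mu(A)+\delta$. This is possible by Vitali's theorem, the remaining null set being covered by means of the $5r$-covering lemma. Each $\phi(B_i)$ lies in an interval or arc $I_i$ of length $2Lr_i$. So
$$\mathcal H_\delta(A_t)\le\sum_i r_i^{-1}\mu(B_i)\mathbf 1_{I_i}(t),$$
and the right side has integral at most $2L(\mu(A)+\delta)$.

*The case $\sigma=\mathcal H^{Q-1}$.* Argue in the same way with a cover by small sets $V_i\subset A$ satisfying $\sum_i(\operatorname{diam}V_i)^Q\le\mu(A)+\delta$. Now $\phi(V_i)$ lies in an interval or arc of length $L\operatorname{diam}V_i$.

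*The case $\sigma=\mathcal M$.* Null sets $A$ are handled by the first case and Lemma 2.1. By inner regularity we may therefore assume that $A$ is compact. Then
$$\mathcal M_\delta(A_t)\le\frac1{2\delta}\,\mu\{y\in A^\delta:|\phi(y)-t|\le L\delta\}.$$
The right side has integral at most $L\mu(A^\delta)$, which tends to $L\mu(A)$. ∎

Let $\phi\in\alpha$ be Lipschitz, and let $\rho$ be admissible for $(\Sigma_\alpha;\sigma)$. Every level set of $\phi$ belongs to $\Sigma_\alpha$, since $\phi-t\in\alpha$. Lemma 3.1 and Hölder's inequality give $1\le c_\sigma\|\rho\|_q\|\operatorname{Lip}\phi\|_p$. Thus $P(\sigma)\ge1/c_\sigma$, which proves all the lower bounds in Theorem 1.

## 4. Efficient transitions across a surface

In this section $X$ is any PI space, and
$$(\sigma,\kappa)=(\mathcal M,1)\qquad\text{or}\qquad(\sigma,\kappa)=\Big(\mathcal H,\frac{D-1}{2(\lambda-1)}\Big),\tag{2}$$
with $\lambda,D$ as in Theorem 1(c). Constants $C$ depend only on $C_\mu,C_P,\Lambda$ and $\lambda$. We fix a locally integrable Borel function $h:X\to[0,\infty)$ and write $h^*(x)=\sup_{r>0}h_{B(x,r)}$.

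**Proposition 4.1.** *Let $U,W\subset X$ be open, and put $S=W\cap\partial U$. Assume that*
$$\int_S(1+h^*)\,d\mathcal H<\infty$$
*and that $\mathcal H$-almost every point of $S$ is a Lebesgue point of $h$. Let $Z\subset W$, $E\subset U$ and $F\subset X\setminus\overline U$ be compact. Then for every $\delta>0$ there is a Lipschitz function $v:X\to[0,1]$ with $v=1$ on $E$, $v=0$ on $F$, and*
$$\int_Zh\operatorname{Lip}v\,d\mu\le\kappa\int_Sh\,d\sigma+\delta .$$

The proof combines two constructions. The first uses the Poincaré inequality and has a poor constant.

**Lemma 4.2.** *For $U$ open and $s>0$, there is a Lipschitz function $v_s:X\to[0,1]$ with the following properties. It equals $1$ at $x$ if $B(x,2s)\subset U$. It equals $0$ at $x$ if $B(x,2s)\cap U=\emptyset$. For all $x$,*
$$\operatorname{Lip}v_s(x)\le C\,\frac{\mathcal H(\partial U\cap B(x,9\Lambda s))}{\mu(B(x,s))}.$$

*Proof.* Write $\chi=\mathbf 1_U$. We first check the known relative isoperimetric inequality (see [KL, LR]):
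$$\int_B|\chi-\chi_B|\,d\mu\le Cr\,\mathcal H(\partial U\cap3\Lambda B),\qquad B=B(x,r).\tag{3}$$
We may assume that the compact set $K=\partial U\cap\overline{2\Lambda B}$ has finite $\mathcal H$-measure. Cover it by finitely many balls $B_i$ of radii $r_i\le\theta$ with $\sum_i\mu(B_i)/r_i\le\mathcal H(K)+\theta$. Choose a Lipschitz function $\eta:X\to[0,1]$ that is $1$ on $\bigcup B_i$, vanishes outside $\bigcup2B_i$, and satisfies $\operatorname{Lip}\eta\le\sum_i2r_i^{-1}\mathbf 1_{2B_i}$.

Let $\xi$ be a Lipschitz cutoff equal to $1$ on $\Lambda B$ and supported in $2\Lambda B$. Then $u=\xi(1-\eta)\chi$ is locally Lipschitz, and $\operatorname{Lip}u\le\operatorname{Lip}\eta$ on $\Lambda B$. The Poincaré inequality gives $\int_B|u-u_B|\,d\mu\le Cr(\mathcal H(K)+\theta)$. Since $\int\eta\,d\mu\le C\theta(\mathcal H(K)+\theta)$, letting $\theta\to0$ proves (3).

Now put $k(x,y)=(2-d(x,y)/s)_+$ and
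$$v_s(x)=\frac{\int k(x,y)\chi(y)\,d\mu(y)}{\int k(x,y)\,d\mu(y)}.$$
This function takes the required values. Moreover,
$$v_s(x')-v_s(x)=\frac{\int\big(k(x',y)-k(x,y)\big)\big(\chi(y)-v_s(x)\big)\,d\mu(y)}{\int k(x',y)\,d\mu(y)}.$$
Let $B=B(x,3s)$. By doubling, $|v_s(x)-\chi_B|\le C\mu(B)^{-1}\int_B|\chi-\chi_B|\,d\mu$. Hence, for $d(x,x')<s$,
$$|v_s(x')-v_s(x)|\le\frac{C\,d(x,x')}{s\,\mu(B(x,s))}\int_B|\chi-\chi_B|\,d\mu .$$
So $v_s$ is Lipschitz, and (3) gives the stated bound. ∎

The second construction has the right constant, but applies only where $h$ is almost constant.

**Lemma 4.3.** *Let $K$ be compact with $\sigma(K)<\infty$. Let $a\ge0$ and $\varepsilon,r_0>0$, and suppose that*
$$\int_{B(x,r)}|h-a|\,d\mu\le\varepsilon\,\mu(B(x,r))\qquad\text{for }x\in K,\ 0<r<r_0.\tag{4}$$
*Then for every $\delta>0$ there is a Lipschitz function $\eta:X\to[0,1]$, equal to $1$ near $K$ and to $0$ outside $K^\delta$, such that*
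$$\frac12\int_Xh\operatorname{Lip}\eta\,d\mu\le(\kappa a+C\varepsilon)\,\sigma(K)+\delta .$$

*Proof.* Fix $0<\theta<1/4$. Let $\zeta$ equal $1$ on $(-\infty,\theta]$, equal $0$ on $[1-\theta,\infty)$, and be affine in between. All radii below are chosen small in terms of $r_0$, $\delta$ and, in the second case, $\lambda$ and $r_1$.

Suppose first that $\sigma=\mathcal M$. Cover $K$ by nonempty sets $A_i\subset K$ with $\sum_i\mu(A_i^{r_i})/(2r_i)\le\sigma(K)+\theta$. Put $\eta_i=\zeta(\operatorname{dist}(\cdot,A_i)/r_i)$. By (1) and (4),
$$\int_{A_i^{r_i}}|h-a|\,d\mu\le C_\mu^2\,\varepsilon\,\mu(A_i^{r_i}).$$
Therefore
$$\frac12\int h\operatorname{Lip}\eta_i\,d\mu\le\frac{a+C\varepsilon}{1-2\theta}\cdot\frac{\mu(A_i^{r_i})}{2r_i}.$$

Suppose next that $\sigma=\mathcal H$. Cover $K$ by balls $B_i=B(z_i,s_i)$, each containing a point $x_i\in K$, with $\sum_i\mu(B_i)/s_i\le\sigma(K)+\theta$. Put
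$$\eta_i=\zeta\Big(\frac{d(\cdot,z_i)-s_i}{(\lambda-1)s_i}\Big).$$
Then $\operatorname{Lip}\eta_i$ vanishes outside $\lambda B_i\setminus B_i$, and this set has measure at most $(D-1)\mu(B_i)$. Applying (4) to $B(x_i,(\lambda+1)s_i)\supset\lambda B_i$ gives $\int_{\lambda B_i}|h-a|\,d\mu\le C\varepsilon\mu(B_i)$. Therefore
$$\frac12\int h\operatorname{Lip}\eta_i\,d\mu\le\frac{\kappa a+C\varepsilon}{1-2\theta}\cdot\frac{\mu(B_i)}{s_i}.$$

In both cases the interiors of the sets $\{\eta_i=1\}$ cover $K$. Take a finite subcover, and let $\eta$ be the maximum of the corresponding functions $\eta_i$. Then
$$\frac12\int h\operatorname{Lip}\eta\,d\mu\le\frac{(\kappa a+C\varepsilon)(\sigma(K)+\theta)}{1-2\theta}.$$
It remains to take $\theta$ small. ∎

*Proof of Proposition 4.1.* By Lemma 2.1, $\sigma(S)<\infty$. Fix $\varepsilon>0$. For $j\ge0$, let $S_j$ be the set of Lebesgue points $x\in S$ with $j\varepsilon\le h(x)<(j+1)\varepsilon$. At each point of $S_j$, the inequality in (4) holds with $a=j\varepsilon$ for all sufficiently small $r$.

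The measure $(1+h^*)\mathcal H|_S$ is finite, hence inner regular. So there are finitely many compact sets $K_j\subset S_j$ and an $r_0>0$ such that (4) holds on $K_j$ with $a=j\varepsilon$, and such that $K=\bigcup_jK_j$ satisfies
$$\int_{S\setminus K}h^*\,d\mathcal H<\varepsilon.\tag{5}$$

The compact set $K\subset\partial U$ is disjoint from $E\cup F$. Apply Lemma 4.3 to each $K_j$, and take the maximum of the resulting functions. We obtain a Lipschitz function $\eta:X\to[0,1]$, equal to $1$ on an open set $O\supset K$ and to $0$ on $E\cup F$, with
$$\frac12\int h\operatorname{Lip}\eta\,d\mu\le\kappa\int_Sh\,d\sigma+C\varepsilon\,\sigma(S)+\varepsilon.\tag{6}$$

Having fixed $\eta$, we choose $s$. The set $Z\setminus O$ is a compact subset of the open set $W\setminus K$. So for small $s$ we have $B(x,9\Lambda s)\subset W\setminus K$ for all $x\in Z\setminus O$. For small $s$ we also have $v_s=1$ on $E$ and $v_s=0$ on $F$. Lemma 4.2, Fubini's theorem, doubling and (5) give
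$$\int_{Z\setminus O}h\operatorname{Lip}v_s\,d\mu\le C\int_{S\setminus K}\int_{B(y,9\Lambda s)}\frac{h(x)}{\mu(B(x,s))}\,d\mu(x)\,d\mathcal H(y)\le C\int_{S\setminus K}h^*\,d\mathcal H\le C\varepsilon.\tag{7}$$

Define
$$v=\tfrac12+(1-\eta)\big(v_s-\tfrac12\big).$$
This function is Lipschitz, maps into $[0,1]$, and has the required values on $E$ and $F$. It satisfies
$$\operatorname{Lip}v\le\tfrac12\operatorname{Lip}\eta+\mathbf 1_{X\setminus O}\operatorname{Lip}v_s .$$
By (6) and (7),
$$\int_Zh\operatorname{Lip}v\,d\mu\le\kappa\int_Sh\,d\sigma+C\varepsilon(\sigma(S)+1).$$
Taking $\varepsilon$ small completes the proof. ∎

## 5. The upper bounds in Theorem 1

Let $(\sigma,\kappa)$ be as in (2). We show that $P(\sigma)\le\kappa$. This completes (a) and (c), and (b) then follows from (a) and Lemma 2.2.

**Step 1: a dual function.** Put $c=(\operatorname{cap}_p\alpha)^{1/p}$, which is positive and finite by Lemma 2.3. Let $\mathcal G$ be the set of $g\in L^p(\mu)$ such that $g\ge\operatorname{Lip}\psi$ almost everywhere for some Lipschitz $\psi\in\alpha$.

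The set $\mathcal G$ is convex. Indeed, if $\psi$ and $\psi+[f]$ are Lipschitz members of $\alpha$, with $f$ continuous, then for $0\le t\le1$ the map $\psi+[tf]$ has local lifts that are convex combinations of local lifts of those two maps.

The set $\mathcal G$ is disjoint from the open ball of radius $c$ about $0$. By the Hahn–Banach theorem there is an $h$ with $\|h\|_q=1$ and
$$\int_Xh\operatorname{Lip}\psi\,d\mu\ge c\qquad\text{for every Lipschitz }\psi\in\alpha.\tag{8}$$
Replacing $h$ by $|h|$, we may take $h$ nonnegative, finite and Borel. Let $N$ be a Borel null set containing all its non-Lebesgue points. For $\varepsilon>0$, put
$$\rho_\varepsilon=\frac\kappa c\,h+\varepsilon(1+h^*)+\infty\cdot\mathbf 1_N.\tag{9}$$
By the maximal theorem, $\|\rho_\varepsilon\|_q\to\kappa/c$ as $\varepsilon\to0$. It remains to prove that $\rho_\varepsilon$ is admissible.

**Step 2: admissibility.** Let $\phi\in\alpha$ and $S_0=\phi^{-1}(0)$. We may assume that $\int_{S_0}\rho_\varepsilon\,d\sigma<\infty$. By Lemma 2.1, this implies $\int_{S_0}(1+h^*)\,d\mathcal H<\infty$ and $\mathcal H(S_0\cap N)=0$.

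Let $W=\{\phi\ne[1/2]\}$, and let $f:W\to(-1/2,1/2)$ be the lift of $\phi$. Put
$$U=\{f>0\},\quad Z=\{|f|\le\tfrac13\},\quad E=\{\tfrac14\le f\le\tfrac13\},\quad F=\{-\tfrac13\le f\le-\tfrac14\}.$$
Then $W\cap\partial U\subset S_0$, so Proposition 4.1 applies. Given $\delta>0$, let $v$ be the function it provides.

The open sets $X_1=\{|f|<1/3\}$ and $X_2=X\setminus\{|f|\le1/4\}$ cover $X$, and $X_1\cap X_2\subset E\cup F$. Hence
$$\psi=[v]\ \text{ on }X_1,\qquad\psi=0\ \text{ on }X_2$$
defines a Lipschitz map $X\to\mathbb T$ with $\operatorname{Lip}\psi\le\mathbf 1_Z\operatorname{Lip}v$.

To see that $\psi\in\alpha$, let $\tilde f:X_2\to(1/4,3/4)$ be the lift of $\phi$. On $E\cap X_2$ we have $v=1$ and $\tilde f=f$. On $F\cap X_2$ we have $v=0$ and $\tilde f=f+1$. So the functions $v-f$ on $X_1$ and $1-\tilde f$ on $X_2$ agree on the overlap. Together they form a continuous lift of $\psi-\phi$.

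Now (8) gives
$$c\le\int_Zh\operatorname{Lip}v\,d\mu\le\kappa\int_{S_0}h\,d\sigma+\delta .$$
Since $\delta$ is arbitrary, $\int_{S_0}\rho_\varepsilon\,d\sigma\ge1$. This proves Theorem 1. ∎

## 6. Loops and condensers

We use the following published results, valid in PI spaces.

- **(F1)** If $u$ is locally Lipschitz on an open set and has an upper gradient $g\in L^p$ there, then $\operatorname{Lip}u\le g$ almost everywhere on that set. See [Ch] and [HKST, 13.5.1].
- **(F2)** A real function with an upper gradient in $L^p(X)$ is measurable and locally integrable [JJRRS, Theorem 1.11]. If $X$ is compact, the Sobolev–Poincaré inequality then puts it in $N^{1,p}(X)$. Lipschitz functions are dense in $N^{1,p}(X)$. See [HKST, Chapters 8 and 9].
- **(F3)** In Theorem 4, $\operatorname{mod}_p\Gamma$ is the infimum of $\int_Gg^p\,d\mu$ over upper gradients $g$ of locally Lipschitz functions $u:G\to[0,1]$ with $u|_E=1$ and $u|_F=0$ [KS, Theorem 1.1].
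- **(F4)** The $p$-modulus is continuous along increasing unions of curve families [HKST, 5.2.11].

*Proof of Theorem 3.* If $\phi\in\alpha$ is Lipschitz, then $\rho=\operatorname{Lip}\phi$ satisfies the loop condition. This gives one inequality.

Conversely, let $\rho\in L^p$ satisfy the loop condition. Fix an $L$-Lipschitz map $\phi_0\in\alpha$. For a curve $\gamma$, let $\omega(\gamma)$ be the increment of a lift of $\phi_0\circ\gamma$.

Call two points equivalent if they are joined by a rectifiable curve on which $\rho$ is integrable. Choose a base point in each equivalence class, and put
$$f(x)=\inf_\beta\Big(\int_\beta\rho\,ds-\omega(\beta)\Big),$$
where $\beta$ runs over rectifiable curves from the base point of the class of $x$ to $x$. Clearly $f(x)<\infty$. Closing each $\beta$ by one fixed return curve on which $\rho$ is integrable, and using the loop condition, shows that $f(x)>-\infty$.

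Concatenation gives, for every rectifiable curve $\gamma$ from $x$ to $y$,
$$|f(y)-f(x)+\omega(\gamma)|\le\int_\gamma\rho\,ds.\tag{10}$$
In particular, $\rho+L$ is an upper gradient of $f$. By (F2) there are Lipschitz functions $f_k$ such that $f-f_k$ has an upper gradient $g_k$ with $\|g_k\|_p\to0$.

By (10), $\rho+g_k$ is an upper gradient of the local lifts of $\phi_0+[f_k]\in\alpha$. So (F1) gives $\operatorname{cap}_p\alpha\le\|\rho+g_k\|_p^p$. Let $k\to\infty$. ∎

*Proof of Theorem 4.* If $u$ and $g\in L^p$ are as in (F3), then $u^{-1}(t)\in\Sigma$ for $0<t<1$. Lemma 3.1 and (F1) give $1\le c_\sigma\|\rho\|_q\|g\|_p$ for each admissible $\rho\in L^q$. By (F3), this proves the lower bounds and the assertion about $\operatorname{mod}_p\Gamma=0$.

For the upper bounds, let $(\sigma,\kappa)$ be as in (2). Exhaust $G$ by increasing compact sets $Z_j$ whose interiors cover $G$. Let $\Gamma_j$ consist of the curves of $\Gamma$ that lie in $Z_j$. By (F4),
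$$c_j:=(\operatorname{mod}_p\Gamma_j)^{1/p}\longrightarrow(\operatorname{mod}_p\Gamma)^{1/p}\in(0,\infty).$$
Fix $j$ with $c_j>0$. As in Section 5, there is an $h\ge0$ with $\|h\|_q=1$ such that $\int hg\,d\mu\ge c_j$ for all $g\in L^p$ admissible for $\Gamma_j$. Define $\rho_\varepsilon$ by (9) on $G$, with $c_j$ in place of $c$, and by zero elsewhere.

Let $S_0\in\Sigma$ satisfy $\int_{S_0}\rho_\varepsilon\,d\sigma<\infty$. Let $U$ be the component of $G\setminus S_0$ containing $E$. Since $X$ is locally connected, $U$ is open, $G\cap\partial U\subset S_0$, and $F\cap\overline U=\emptyset$.

Apply Proposition 4.1 with $W=G$ and $Z=Z_j$. The function $\mathbf 1_{Z_j}\operatorname{Lip}v$ is admissible for $\Gamma_j$, so $c_j\le\kappa\int_{S_0}h\,d\sigma+\delta$ for every $\delta>0$. Hence $\rho_\varepsilon$ is admissible, and $\operatorname{mod}_q(\Sigma;\sigma)^{1/q}\le\kappa/c_j$. Letting $j\to\infty$ proves (a) and (c). Lemma 2.2 then gives (b). ∎

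## 7. Optimality: proof of Theorem 2

### 7.1. Solid tori

Let $X=\mathbb T\times[0,1]^{n-1}$, with Lebesgue measure and either the $\ell^1$ or the $\ell^\infty$ product metric. Let $\alpha$ be the class of the first coordinate. That coordinate is $1$-Lipschitz, so integration along the circles gives $\operatorname{cap}_p\alpha=1$. By convexity, $\mu(\lambda B)\le\lambda^n\mu(B)$ for small balls.

For the $\ell^\infty$ metric and a small ball $B$ of radius $r$, the quantity $\mu(B)/r$ is twice the measure of the projection of $B$ to the cube. Every $S\in\Sigma_\alpha$ projects onto the cube, so $\mathcal H(S)\ge2$. Thus $\rho=1/2$ is admissible, and $P(\mathcal H)=1/2$.

For the $\ell^1$ metric, consider a small interior ball centered on a slice $S_t=\{t\}\times[0,1]^{n-1}$. It satisfies
$$\frac{\mu(B)}r=\frac{2^nr^{n-1}}{n!}=\frac2n\,\mathcal L^{n-1}(B\cap S_t).$$
Vitali's theorem gives $\mathcal H\le\frac2n\mathcal L^{n-1}$ on each slice. So every admissible $\rho$ satisfies $\|\rho\|_q\ge\int\rho\,d\mu\ge n/2$, and $P(\mathcal H)=n/2$.

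### 7.2. Laakso-type spaces

We use a variant of Laakso's construction [La] in which the identifications are sparse. Fix $Q>1$ and put $\tau=2^{-1/(Q-1)}$. There are pairwise disjoint finite sets $W_j\subset\mathbb T$, $j\ge0$, and a number $b=b(Q)\in(0,1)$ such that:

- **(W1)** every closed arc of length $\tau^j$ meets $W_j$;
- **(W2)** an arc of length $\ell$ meets at most one of the sets $W_j$ with $b\tau^j>\ell$.

To construct them, let $n_j=\lceil j/(Q-1)\rceil$ and choose an integer $l$ with $2^l\ge Q$. The odd multiples of $2^{-n-l-1}$ in $\mathbb T$ form $2^l$ cosets of $2^{-n}\mathbb Z/\mathbb Z$. Assign distinct such cosets to the at most $Q$ indices $j$ with $n_j=n$. Since $\tau^j/2<2^{-n_j}\le\tau^j$, both properties hold with $b=2^{-l-2}$.

By (W1), for any $\theta>0$ and $k$, the set $\{t:\operatorname{dist}(t,W_j)\ge\theta\tau^j\text{ for all }j\ge k\}$ has no density points. Therefore
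$$\liminf_{j\to\infty}\tau^{-j}\operatorname{dist}(t,W_j)=0\qquad\text{for almost every }t\in\mathbb T.\tag{11}$$

Let $Y=\{0,1\}^{\{0,1,2,\dots\}}$, with the uniform product probability $\nu$. For a set $J$ of indices, put
$$\delta_J(y,y')=\max\{\tau^j:\ j\notin J,\ y_j\ne y'_j\},\qquad\max\emptyset=0 .$$
For a path or arc $\beta$ in $\mathbb T$, let $J(\beta)$ be the set of $j$ such that $\beta$ meets $W_j$.

Fix $0<\varepsilon\le b/4$, and let $\|\cdot\|$ be the $\ell^1$ or the $\ell^\infty$ norm on $\mathbb R^2$. Define
$$d\big((t,y),(t',y')\big)=\inf_\beta\big\|\big(\operatorname{length}\beta,\ \varepsilon\,\delta_{J(\beta)}(y,y')\big)\big\|,$$
where $\beta$ runs over paths from $t$ to $t'$. Concatenation of paths shows that $d$ is a pseudometric, and it is continuous on $\mathbb T\times Y$.

Let $\pi:\mathbb T\times Y\to X$ be the projection onto the associated compact metric space. Put $m=\pi_*(dt\times\nu)$. Note that if $t\in W_j$, then changing $y_j$ does not change $\pi(t,y)$.

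The height map $\phi(\pi(t,y))=t$ is $1$-Lipschitz, and it maps each circle $\pi(\mathbb T\times\{y\})$ isometrically onto $\mathbb T$. Let $\alpha$ be its class, which is therefore nontrivial. Each member of $\alpha$ has degree one on each of these circles. Hence every $S\in\Sigma_\alpha$ meets every such circle, and
$$\int_X\operatorname{Lip}\psi\,dm\ge1\qquad\text{for every Lipschitz }\psi\in\alpha.\tag{12}$$

**Lemma 7.1.** *$(X,d,m)$ is an Ahlfors $Q$-regular PI space. Consequently $\mathcal H^Q$ is comparable to $m$, and $(X,d,\mathcal H^Q)$ is such a space too.*

*Proof.* Constants in this proof may depend on $Q$ and $\varepsilon$. Given $x=\pi(t_0,y^0)$ and $r>0$, let $I$ be the closed arc centered at $t_0$ of length $\ell=\min\{1,2r/\varepsilon\}$. Put
$$J=J(I),\qquad Y'=\{y:y_j=y^0_j\text{ for all }j\notin J\},\qquad R=I\times Y'.$$
By (W1) and (W2), $J$ contains every $j$ with $\tau^j\le\ell$, and at most one $j$ with $\tau^j>\ell/b$. Thus $R$ has measure comparable to $\ell^Q$. Moreover,
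$$\pi^{-1}(B(x,r))\subset R\subset\pi^{-1}(B(x,3\ell)).\tag{13}$$
For the first inclusion, a path from $t_0$ of length less than $r$ stays in $I$, and $\varepsilon\tau^j<r$ implies $j\in J$. For the second, use a path that sweeps out $I$. This proves Ahlfors regularity.

Let $u$ be integrable with upper gradient $g$, and pull both back to $R$. Let $\mathbb E_j$ denote averaging in the coordinate $y_j$, and let $\bar u(t)$ be the mean of $u(t,\cdot)$ on $Y'$. The $\mathbb E_j$ are contractions of $L^1$, and their successive products over $j\in J$ converge strongly to the mean over $Y'$. Telescoping gives
$$\int_R|u-\bar u|\le\sum_{j\in J}\int_R|u-\mathbb E_ju| .$$

For $j\in J$, every $t\in I$ is joined to $W_j$ by an arc in $I$ of length at most $s_j=\min\{\ell,\tau^j\}$. Two circles differing only in $y_j$ meet over $W_j$. The upper gradient inequality on these two circles, followed by integration, gives $\int_R|u-\mathbb E_ju|\le2s_j\int_Rg$. By (W2), $\sum_{j\in J}s_j\le C\ell$.

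The upper gradient inequality along the circles also gives $\int_R|\bar u-u_R|\le\ell\int_Rg$. Altogether, $\int_R|u-u_R|\le C\ell\int_Rg$. With (13), this yields the Poincaré inequality. ∎

From now on $\mu=\mathcal H^Q$ and $w=\varepsilon^{Q-1}/2$. Note that
$$2^j(\varepsilon\tau^{j+1})^{Q-1}=w\qquad\text{for all }j.\tag{14}$$

### 7.3. Sets of small diameter

Let $V\subset X$ be closed and nonempty, with $\operatorname{diam}V<\Delta<1/8$. Put $V'=\pi^{-1}(V)$. Any two points of $V'$ admit a path $\beta$ for which the norm in the definition of $d$ is less than $\Delta$. All these paths lie in one arc of length $4\Delta$. By (W2), there is an index $j_0$ such that $\tau^j\le4\Delta/b$ whenever $j\ne j_0$ and $W_j$ meets this arc.

If every coordinate $y_j$ with $j\ne j_0$ is constant on $V'$, then the projection of $V'$ to $Y$ is $\nu$-null and $m(V)=0$. The estimates for $V$ below are then trivial.

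Otherwise, let $k\ne j_0$ be the least index such that $y_k$ is not constant on $V'$, and put $s=\varepsilon\tau^k$. The projection of $V'$ lies in a set $Y''$ obtained by prescribing the coordinates $j<k$ with $j\ne j_0$. Hence
$$\nu(Y'')\le2^{1-k}=s^{Q-1}/w.\tag{15}$$
For two points $(t,y),(t',y')\in V'$ with $y_k\ne y'_k$, the corresponding path $\beta$ satisfies
$$s\le\max\big\{\varepsilon\,\delta_{J(\beta)}(y,y'),\ 4\varepsilon\Delta/b\big\}.\tag{16}$$
Indeed, the first term is at least $s$ if $k\notin J(\beta)$, and the second is at least $s$ if $k\in J(\beta)$.

### 7.4. The $\ell^\infty$ norm gives the value $1$

Here (16) gives $s\le\Delta$. By (15), the projection of $V'$ has measure at most $(\operatorname{diam}V)^{Q-1}/w$. Every $S\in\Sigma_\alpha$ meets every circle, so $\mathcal H^{Q-1}(S)\ge w$. Using the admissible function $\rho=1/w$ and the height map, we get
$$P(\mathcal H^{Q-1})\le\mathcal H^Q(X)/w .$$

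Let $I$ be a closed arc of length $|I|=\varepsilon\tau^{j+1}$ centered at a point of $W_j$. Prescribing $y_0,\dots,y_{j-1}$ covers $\phi^{-1}(I)$ by $2^j$ sets. Paths through the center of $I$ show that each has diameter at most $|I|$. By (14), the sum of the $Q$-th powers of their diameters is at most $w|I|$.

By (11) and Vitali's theorem, almost all of $\mathbb T$ can be covered by disjoint, arbitrarily short arcs of this kind. Since $\mathcal H^Q\ll m$, it follows that $\mathcal H^Q(X)\le w$. Together with Theorem 1(b), this gives $P(\mathcal H^{Q-1})=1$.

### 7.5. The $\ell^1$ norm gives values approaching $\kappa_Q$

Put $\Delta'=(1+4\varepsilon/b)\Delta$. For $i=0,1$, let $H_i$ be the set of heights of the points of $V'$ with $y_k=i$. Both sets are nonempty. By (16),
$$|t-t'|\le\Delta'-s\qquad\text{for }t\in H_0,\ t'\in H_1 .$$
Both sets lie in one short arc, which we identify with an interval. Then
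$$\operatorname{diam}H_0+\operatorname{diam}H_1=(\sup H_0-\inf H_1)+(\sup H_1-\inf H_0)\le2(\Delta'-s).$$
The coordinate $y_k$ splits $Y''$ into two halves of equal measure. Using (15) and maximizing over $s$, we obtain
$$m(V)\le\frac{s^{Q-1}(\Delta'-s)}{w}\le\frac{(\Delta')^Q}{w\,\kappa_Q}.$$
Therefore
$$\mathcal H^Q\ge w\,\kappa_Q\,(1+4\varepsilon/b)^{-Q}\,m.\tag{17}$$

Next let $t$ satisfy (11), and let $A\subset Y$ be a cylinder obtained by prescribing $y_0,\dots,y_{j-1}$. A path from $t$ to $W_j$ and back shows that
$$\operatorname{diam}\pi(\{t\}\times A)\le2\operatorname{dist}(t,W_j)+\varepsilon\tau^{j+1}.$$
Along a subsequence of indices $j$, the right side is $(1+o(1))\varepsilon\tau^{j+1}$. Subdividing cylinders and using (14), we find
$$\mathcal H^{Q-1}(\pi(\{t\}\times A))\le w\,\nu(A).$$
This holds first for all cylinders $A$, then for open sets, and then for all Borel sets.

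If $\rho$ is admissible for $(\Sigma_\alpha;\mathcal H^{Q-1})$, it follows that $1\le w\int_Y\rho(\pi(t,y))\,d\nu(y)$ for almost every $t$. Hence $\|\rho\|_{L^q(m)}\ge1/w$. By (12), $\|\operatorname{Lip}\psi\|_{L^p(m)}\ge1$ for every Lipschitz $\psi\in\alpha$. Combining these two bounds with (17) gives
$$P(\mathcal H^{Q-1})\ge\kappa_Q\,(1+4\varepsilon/b)^{-Q}.$$
Since $b$ depends only on $Q$, letting $\varepsilon\to0$ completes the proof of Theorem 2. ∎
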